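\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\on}{\operatorname}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Alc}{\mathfrak{A}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\II}{\mathcal{I}}
\renewcommand{\gg}{\mathsf{g}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\ad}{\on{ad}}
\newcommand{\tr}{\on{tr}}
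\newcommand{\pr}{\on{pr}}
\newcommand{\wgt}{\on{wt}}
\newcommand{\U}{\on{U}}
\newcommand{\SU}{\on{SU}}
\newcommand{\cox}{h^\vee}
\newcommand{\hh}{\tfrac{1}{2}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\qu}{/\kern-.7ex/}

\begin{document}
\sloppy
\title[Fuchs--Schweigert formulas]{Fuchs--Schweigert formulas for surfaces
with several boundary components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the symplectic version of the Fuchs--Schweigert conjecture for every
compact connected semisimple group and for surfaces with any number of boundary
components. We determine exactly when the underlying quasi-Hamiltonian spaces
are prequantizable, and we express the quantization of the moduli spaces through
the $S$-matrices of orbit Lie algebras, with all phase factors determined. This
extends Meinrenken's theorem for simple groups and at most one boundary
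component.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a compact simply connected Lie group, simple for the moment, and let
$\Sigma$ be a compact oriented surface of genus $\gg$ with $r$ boundary circles.
Fix a level $k\ge1$ and level $k$ weights $\mu_1,\ldots,\mu_r\in P_k$, and let
$\Co_i$ be the conjugacy class of $\exp(\mu_i/k)$. The moduli space of flat
$G$-bundles on $\Sigma$ with boundary holonomies in these classes is
$\wt M\qu G=\Phi^{-1}(1)/G$, where
\begin{equation}\label{eq:space}
\wt M=\Co_1\times\cdots\times\Co_r\times G^{2\gg},\qquad
\Phi(g,a)=g_1\cdots g_r\prod_{j=1}^{\gg}[a_{2j-1},a_{2j}].
\end{equation}
Its quantization is the index of a spin-c Dirac operator twisted by the
prequantum line bundle, with singularities treated as in \cite{MS}. This integer
is given by the Verlinde formula.

Let $\Gamma_\mu$ be the group of all
$\gamma=(c_1,\ldots,c_r;d_1,\ldots,d_{2\gg})\in Z(G)^{r+2\gg}$ with
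$c_i\Co_i=\Co_i$ and $c_1\cdots c_r=1$. It acts freely on $\wt M$ by
multiplication. The components of the moduli spaces for a quotient $G'=G/Z$ have
the form $M\qu G$, where $M=\wt M/\Gamma$ and
$\Gamma=\Gamma_\mu\cap Z^{r+2\gg}$. The conjecture of Fuchs and Schweigert
\cite{FS} predicts a formula
\begin{equation}\label{eq:FS}
\QQ(M\qu G)=\frac1{\#\Gamma}\sum_{\gamma\in\Gamma}\varepsilon(\gamma)
\sum_{\lambda\in P_k^\gamma}S_{0,\lambda}^{2-2\gg-r}
\prod_{i=1}^r\ol{S^{c_i}_{\mu_i,\lambda}} .
\end{equation}
Here $P_k^\gamma$ is the set of weights fixed by all entries of $\gamma$, the
matrix $S^c$ is the $S$-matrix of the orbit Lie algebra attached to $c$
\cite{FSS1,FSS2}, and the $\varepsilon(\gamma)$ are phase factors.

For closed surfaces, Pantev \cite{Pa} treated $\on{SO}(3)$ and Beauville
\cite{Be} treated $\on{PU}(p)$ with $p$ prime. Alekseev, Meinrenken and Woodward
\cite{AMW2} obtained the case $r\le1$ at certain levels. Meinrenken \cite{Me}
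proved \eqref{eq:FS} for simple groups and $r\le1$ at all prequantizable levels,
which had been found by Krepski \cite{Kr1}. When $r\le 1$ there are no
nontrivial $c_i$, so orbit Lie algebras do not occur in these results. For
arbitrary $r$, Krepski and Meinrenken \cite{KM} settled the case of
$\on{SO}(3)$, where the one new matrix has size $1\times1$, and Krepski
\cite{Kr3} found the prequantization conditions for $\on{PU}(p)$. Hong
\cite{Ho} proved a trace formula on conformal blocks for a different kind of
symmetry, the automorphisms of the finite Dynkin diagram.

We prove \eqref{eq:FS} for all $r$, all semisimple $G$, and all subgroups
$\Gamma\subseteq\Gamma_\mu$; see Theorems \ref{th:main} and
\ref{th:semisimple}. The space $M$ is prequantizable exactly when an explicit
alternating form $\Omega$ is trivial on $\Gamma$. As the prequantization varies,
the phase factors run through all solutions of
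\[
\varepsilon(\gamma\gamma')=\varepsilon(\gamma)\varepsilon(\gamma')
\Delta(\gamma,\gamma'),
\]
where $\Delta=\pm1$ is also explicit. Taking $\Gamma$ cyclic gives the index
version of the trace formula conjectured in \cite{FS}, with no condition on the
level. As in \cite{Me}, all statements concern indices; we do not compare them
with spaces of conformal blocks.

Like \cite{KM,Me}, we start from the fixed point formula of \cite{AMW1}. The new
difficulty is that a single $\gamma$ now produces many fixed point components,
indexed by the Weyl groups of the orbit Lie algebras, and that these components
need not meet $\Phi^{-1}(1)$. We determine their phases in three steps. First, we
deform all the $\Co_i$ to Kostant's principal conjugacy class. There the
computation becomes linear algebra on a maximal torus in apposition, a tool
introduced into this subject in \cite{Me}. Second, we join the components
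belonging to one $\gamma$ by $2$-spheres, which are orbits of three-dimensional
subgroups. Third, a signature formula splits the contribution of the normal
bundle into one factor for each boundary circle.

\section{Lie-theoretic preliminaries}\label{sec:prel}
\subsection{Notation}
Except in Section \ref{subsec:semisimple}, $G$ is compact, simple and simply
connected, of rank $l$. Let $T$ be a maximal torus, $W$ the Weyl group,
$\RR\supset\RR_+$ the roots and positive roots, and $\Alc\subset\t$ the closed
fundamental alcove. Its walls are indexed by the simple roots
$\alpha_1,\ldots,\alpha_l$ and the lowest root $\alpha_0$. The basic inner
product, written as a dot, identifies $\t$ with $\t^*$. The weight lattice $P$ is
dual to the coroot lattice $Q^\vee$, the root lattice $Q$ is dual to the coweight
lattice $P^\vee$, and $Q^\vee$ is an even lattice contained in $Q$. We write
$\rho,\rho^\vee$ for the half-sums of positive roots and coroots, and $h,\cox$
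for the Coxeter and dual Coxeter numbers. Conjugacy in $G$ is denoted by $\sim$.
Put
\[
\e(x)=e^{2\pi ix},\quad \kappa=k+\cox,\quad P_k=P\cap k\Alc,\quad
\zeta_\lambda=\frac{\lambda+\rho}{\kappa},\quad t_\lambda=\exp\zeta_\lambda .
\]
For $t=\exp\zeta$ and $\nu\in P$ we write $t^\nu=\e(\nu\cdot\zeta)$.

Define $\beta\colon\U(1)\to\R$ by $\beta(1)=0$ and $\beta(\e(x))=\hh-x$ for
$0<x<1$. Then
\begin{equation}\label{eq:beta}
\beta(\bar z)=-\beta(z),\qquad 1-z^{-1}=|1-z|\;\e(\hh\beta(z)).
\end{equation}
Since $\sum_{\alpha\in\RR_+}(\alpha\cdot\zeta)\alpha=\cox\zeta$, we have
\begin{equation}\label{eq:betasum}
\sum_{\alpha\in\RR}\beta(t^\alpha)\,\alpha=2(\rho-\cox\zeta)
\qquad\text{for } t=\exp\zeta,\ \zeta\in\on{int}\Alc .
\end{equation}
If $g,g'\in G$ have central commutator, we put
\[
D(g,g')=\tr_{\g^\C}\big(\beta(\Ad_g)\,\beta(\Ad_{g'})\big).
\]

\subsection{The center and the torus in apposition}\label{subsec:center}
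The facts in this subsection are collected in \cite[Section 2]{Me}. Let
$\zeta_*=\rho^\vee/h\in\on{int}\Alc$ and $t_*=\exp\zeta_*$. For $c\in Z(G)$, the
set
\[ N^c=\{g\in G\mid \Ad_{t_*}g=cg\} \]
is a component of $N(T)$. It represents an element $w_c\in W$, and
$c\mapsto w_c$ is a homomorphism. Multiplication of conjugacy classes by $c$
corresponds to the isometry $c.\zeta=\zeta_*+w_c(\zeta-\zeta_*)$ of $\Alc$, which
fixes $\rho/\cox$. The center acts on $P_k$ by
$c\bullet\lambda=k\,c.(\lambda/k)$, and
$\zeta_{c\bullet\lambda}=c.\zeta_\lambda$. For $\zeta\in\on{int}\Alc$,
\begin{equation}\label{eq:fixG}
\{g\in G\mid\Ad_{\exp\zeta}g=cg\}=
\begin{cases}N^c&\text{if }c.\zeta=\zeta,\\ \emptyset&\text{otherwise.}\end{cases}
\end{equation}

By Kostant \cite{Ko}, there are nonzero root vectors $e_0,\ldots,e_l$ for
$\alpha_0,\ldots,\alpha_l$ such that the centralizer of $\sum e_i$ in $\g^\C$ is
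the complexified Lie algebra of a maximal torus $U\subset G$, the torus \emph{in
apposition}. The element $t_*$ normalizes $U$ and acts on its Lie algebra $\uu$
as a Coxeter element $w_*$. Put
\[ A=(1-w_*)^{-1}\colon\uu\to\uu,\qquad\text{so that}\quad A+A^{\mathsf T}=1 .\]
The map $A$ takes the coroot lattice of $U$ onto its coweight lattice \cite{DW}.
By a \emph{logarithm} of $c\in Z(G)$ we mean an element $q\in\uu$ with
$\exp q=c$. The set $U\cap N^c$ consists of the elements $\exp(-Aq)$ with $q$ a
logarithm of $c$. It is a coset of $Z(G)$.

\subsection{The reflection group of a central element}\label{subsec:refl}
Fix $c\in Z(G)$. Let $\s=\s_c\subseteq\t$ be the fixed space of $w_c$, and
$\pr\colon\t\to\s$ the orthogonal projection. Put
\[
\t^c=\zeta_*+\s,\qquad \Alc^c=\Alc\cap\t^c,\qquad Q_c=\pr(Q^\vee),\qquad
b=b_c=\zeta_*-\pr\zeta_* .
\]
The point $b$ is the barycenter of the orbit of $0$ under the powers of $c$, so
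$b\in\Alc^c$. The facets of the simplex $\Alc^c$ lie in hyperplanes
$H_I\subset\t^c$ indexed by the orbits $I$ of $c$ on $\{0,\ldots,l\}$. Let $s_I$
be the reflection of $\t^c$ in $H_I$, and $\bar s_I$ its linear part. Let $\WW_c$
and $W_c$ be the groups generated by the $s_I$ and by the $\bar s_I$. If $\s=0$
there are no facets, and both groups are trivial.

The group $\WW_c$ is the Weyl group of the orbit Lie algebra \cite{FSS1}, and
its relation to almost commuting pairs is known from \cite{BFM,Sch}. We need a
version of this relation adapted to $U$, and we prove it directly.

Let $u\in U\cap N^c$. Since $\Ad_u$ fixes $\sum e_i$ and permutes the lines
$\C e_i$, it permutes the vectors $e_i$. Suppose $\s\ne0$, and put
$e_I=\sum_{i\in I}e_i$ and $\alpha_I=\sum_{i\in I}\alpha_i\in\s$. The bracket
$[e_I,\bar e_I]=\sum_{i\in I}[e_i,\bar e_i]$ is a nonzero multiple of $\alpha_I$,
and $\alpha_i\cdot\alpha_I$ has the same positive value for all $i\in I$. Hence
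$e_I,\bar e_I,\alpha_I$ span the complexified Lie algebra of a three-dimensional
simple subgroup $K_I\subseteq G$. This subgroup commutes with $u$ and with
$\exp H_I$. As $\alpha_I$ is normal to $H_I$, a Weyl element $\dot s_I\in K_I$
satisfies
\begin{equation}\label{eq:sI}
\dot s_I\exp(\zeta)\,\dot s_I^{-1}=\exp(s_I\zeta),\qquad\zeta\in\t^c .
\end{equation}
In particular $\dot s_I$ lies in $N(T)$ and acts on $\s$ as $\bar s_I$.

By \eqref{eq:sI} the orbits of $\WW_c$ are discrete. Each orbit meets $\Alc^c$,
at a point nearest to $\zeta_*$, and does so only once because $\Alc$
parametrizes conjugacy classes. It follows that:
\begin{enumerate}
\item[(i)] For $\zeta,\zeta'\in\t^c$, we have $\exp\zeta\sim\exp\zeta'$ if and
only if $\zeta'\in\WW_c\zeta$.
\item[(ii)] An isometry of $\t^c$ preserving all these orbits lies in $\WW_c$.
(After composing with an element of $\WW_c$ it fixes $\zeta_*$, and then it fixes
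a neighborhood of $\zeta_*$.)
\item[(iii)] $\WW_c$ is a discrete reflection group with fundamental alcove
$\Alc^c$, and $\exp\zeta$ is singular if and only if $\zeta$ lies on a mirror.
\end{enumerate}
Since $(1-w_c)\t=\s^\perp$, we also have:
\begin{enumerate}
\item[(iv)] For $y,y'\in\t$, the elements $u\exp y$ and $u\exp y'$ are
$T$-conjugate if and only if $\pr(y-y')\in Q_c$.
\end{enumerate}

\begin{proposition}\label{prop:vertex}
Let $u\in U\cap N^c$, and let $o=o(u)\in\Alc$ be the point with $\exp o\sim u$.
\begin{enumerate}
\item[(a)] We have $o\in\Alc^c$, and $u$ is conjugate to $\exp o$ by an element
centralizing $\s$. Thus $u\exp x\sim\exp(o+x)$ for all $x\in\s$.
\item[(b)] $\WW_c$ consists of the maps $o+x\mapsto o+wx+\nu$ with $w\in W_c$ and
$\nu\in Q_c$.
\item[(c)] Let $v\in U$ satisfy $vt_*v^{-1}=ut_*$. Then
$\psi(\xi)=\zeta_*+\Ad_v(\xi-\zeta_*)$ is an isometry of $\t^c$, and
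\[
v\exp(\xi)v^{-1}=u\exp\psi(\xi),\qquad\psi(o)=b,\qquad
\psi^{-1}(o)\in2o-b+Q_c .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
An element $v$ as in (c) exists because $1-w_*$ is invertible. It conjugates the
pair $(u,t_*)$ to $(u,ut_*)$, so it preserves their common fixed space $\s$ in
$\g$. This gives the first formula in (c). Put $\bar v=\Ad_v|_\s$.

We claim that $\bar v\in W_c$. If a root $\alpha$ does not vanish on $\s$, then
$\{\alpha=0\}\cap\t^c$ is a mirror, by (iii). Hence the mirrors of $W_c$ are
exactly the kernels of the nonzero weights of $\s$ on $\g^\C$. The normalizer of
$\s$ in $G$ permutes these weights. After multiplying $v$ by a product of
elements $\dot s_I$, it preserves a chamber, and so fixes some $x$ in the
interior of that chamber. The centralizer of $x$ in $G$ is connected and has the
same Lie algebra as that of $\s$, so it acts trivially on $\s$. This proves the
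claim.

For the moment, define $o$ to be $\psi^{-1}(b)$. Then $v$ conjugates $\exp o$ to
$u\exp b$, which is $T$-conjugate to $u$. The $\dot s_I$ commute with $u$, and a
suitable product of them undoes $\bar v$. So $\exp o$ is conjugate to $u$ by an
element centralizing $\s$.

The conjugacy class of $u\exp x$ does not change under $x\mapsto wx+\nu$. By
(ii), the maps in (b) therefore lie in $\WW_c$. On the other hand, \eqref{eq:sI}
gives $s_Ib\in\Ad_{\dot s_I}b+Q^\vee$, and hence $s_Ib-b=\pr(s_Ib)\in Q_c$. So
$\WW_c$ is contained in the group of maps $b+x\mapsto b+wx+\nu$. The smallest and
the largest of these three groups have the same translations and the same linear
parts. All three therefore coincide, and
\[ w(o-b)\in o-b+Q_c\qquad\text{for all } w\in W_c .\]
This gives $\psi^{-1}(o)=o+\bar v^{-1}(o-b)\in 2o-b+Q_c$. It also shows that the
map $\psi(o+x)=b+\bar vx$ normalizes $\WW_c$. As $\psi$ fixes $\zeta_*$, it
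preserves $\Alc^c$. Thus $o\in\Alc^c$, and the two definitions of $o$ agree.
\end{proof}

Suppose $\s\neq0$. By (b), $o$ is a vertex of $\Alc^c$. If $H_{I_0}$ contains the
opposite facet, then the $\bar s_I$ with $I\ne I_0$ are simple reflections for
$W_c$.

\begin{corollary}\label{cor:vertex}
\begin{enumerate}
\item[(a)] Let $\Co$ be the class of $\exp\xi$ with $\xi\in\Alc^c$, and put
$x=\xi-o$. Then $u\exp y\in\Co$ if and only if $\pr y\in W_cx+Q_c$. Thus
$\Co\cap N^c$ is a union of $T$-orbits indexed by $(W_cx+Q_c)/Q_c$, and each is a
translate of the torus $\exp\s^\perp$.
\item[(b)] Let $\nu\in P\cap\s$, and let $\chi^\nu$ be the character of the
centralizer $G_\nu$ that extends $t\mapsto t^\nu$. Then
$\e(\nu\cdot o(u))=\chi^\nu(u)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from (i), (iv) and the proposition. For (b), the conjugating
element in Proposition \ref{prop:vertex}(a) lies in $G_\nu$.
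\end{proof}

\subsection{Central elements with fixed points}
Let $Z_k\subseteq Z(G)$ be the set of elements that fix some weight in $P_k$. For
central elements $c,c'$ with logarithms $q,q'$, put
$\langle c,c'\rangle=\e(k\,q\cdot q')$. For $c,c'\in Z_k$ we put, following
\cite{Me},
\[ \delta(c,c')=\e(k\,Aq\cdot q'). \]

\begin{lemma}\label{lem:delta}
The set $Z_k$ is the stabilizer of a single weight $\lambda_0\in P_k$. One has
$\langle c,z\rangle=1$ for $c\in Z_k$ and $z\in Z(G)$. The function $\delta$ is a
well defined symmetric bimultiplicative form on $Z_k$ with values $\pm1$, and
$\delta(c,c)=\e(\frac k2|q|^2)$.
\end{lemma}

\begin{proof}
The first claim is clear if the subgroups of $Z(G)$ are totally ordered. Two
cases remain. For $\SU(n)$, the subgroup of order $N$ has a fixed point if and
only if $N$ divides $k$, so $Z_k$ is the subgroup of order $\gcd(n,k)$. For
$D_{2n}$, each $c\neq1$ acts freely on the four nodes of the extended diagram
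with comark $1$, and the other comarks are $2$. So $Z_k$ is trivial for odd $k$.
For even $k$, the whole center fixes $k/2$ times the fundamental weight of the
middle node.

If $c\bullet\lambda=\lambda$, then $k\,(c.0)=\lambda-w_c\lambda\in Q$, and
$\exp(c.0)=c$. This gives $\langle c,z\rangle=1$. Both $A$ and $A^{\mathsf T}$
take coroots to coweights, so $\delta$ is well defined. From $A+A^{\mathsf T}=1$
we get the formula for $\delta(c,c)$, and
$\delta(c,c')\delta(c',c)=\langle c,c'\rangle=1$. Since $Z_k$ is cyclic or has
exponent $2$, the values are $\pm1$.
\end{proof}

\subsection{The matrices $S^c$}
Let $\mathsf n_c$ be the number of reflections in $W_c$, and put
\[
\mathsf v_c=\kappa^{\frac12\dim\s}\on{vol}(\s/Q_c),\qquad
\mathsf d_c=\det(1-w_c\mid\s^\perp).
\]
Choose $u\in U\cap N^c$ and let $o=o(u)$. For $\mu,\lambda\in P_k$ fixed by $c$,
define
\begin{align}
K^o_{\mu,\lambda}&=\frac{i^{\mathsf n_c}}{\mathsf v_c}\sum_{w\in W_c}\det(w)\;
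\e\big(-\kappa\,w(\zeta_\mu-o)\cdot(\zeta_\lambda-o)\big),\label{eq:K}\\
S^c_{\mu,\lambda}&=\e\big(k|o|^2-\tfrac k2|b|^2-(\mu+\lambda)\cdot o\big)\,
K^o_{\mu,\lambda}.\label{eq:Sc}
\end{align}
Formula \eqref{eq:K} is the Kac--Peterson formula for the Weyl group of the orbit
Lie algebra, with origin at $o$. Formula \eqref{eq:Sc} fixes our normalization of
its $S$-matrix. For $c=1$ and $u=1$ we obtain the usual $S$-matrix. It is related
to the irreducible characters $\chi_\mu$ and the Weyl denominator $J$ by
\[
S_{0,\lambda}=|J(t_\lambda)|/\mathsf v_1,\qquad
\chi_\mu(t_\lambda)=\ol{S_{\mu,\lambda}}/S_{0,\lambda}.
\]

\begin{lemma}
The matrix $S^c$ does not depend on $u$.
\end{lemma}

\begin{proof}
Replace $u$ by $zu$, where $z=\exp\nu$ and $\nu\in P^\vee$. Then $o$ becomes
$o'=z.o$. The term $w=1$ of \eqref{eq:Sc} depends on $o$ only through
$|o-\rho/\cox|$, so it does not change. The ratio of the term $w$ to this term is
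\begin{equation}\label{eq:ratio}
\det(w)\,\e\big(-\kappa\,(w-1)(\zeta_\mu-o)\cdot(\zeta_\lambda-o)\big).
\end{equation}
We have $\exp(o'+x)\sim u\exp(x+\nu)\sim\exp(o+x+\pr\nu)$ for all $x\in\s$. By
(ii) and Proposition \ref{prop:vertex}(b), $o'-o\in\pr(P^\vee)$. Also
$\kappa(w-1)(\zeta_\mu-o)\in Q\cap\s$, since $o+w(\zeta_\mu-o)$ lies in
$W\zeta_\mu+Q^\vee$. Hence the second $o$ in \eqref{eq:ratio} may be replaced by
$o'$. The same argument with $w^{-1}$ and $\lambda$ then replaces the first.
\end{proof}

\section{Quasi-Hamiltonian spaces}
\subsection{Basic definitions}
We follow the conventions of \cite{AMM,Me}, with $k$ times the basic inner
product. Let $\theta^L,\theta^R$ be the Maurer--Cartan forms and $\eta$ the
Cartan $3$-form. A quasi-Hamiltonian $G$-space $(M,\omega,\Phi)$ satisfies
\[
d\omega=-\Phi^*\eta,\qquad
\iota(v_Y)\omega=\tfrac k2\,\Phi^*(\theta^L+\theta^R)\cdot Y,\qquad
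\ker\omega\cap\ker T\Phi=0,
\]
where $v_Y(m)=\frac d{ds}|_{s=0}\exp(sY)m$. The space $\wt M$ of
\eqref{eq:space} is the fusion product of the classes $\Co_i$ and of $\gg$ copies
of the double $G\times G$. On a class,
$\omega_g(v_Y,v_{Y'})=\frac k2(\Ad_g-\Ad_g^{-1})Y\cdot Y'$. The form of the
double restricts on $U\times U$ to $k\,a_1^*\theta^L\cdot a_2^*\theta^L$. Fusing
two spaces adds $\frac k2\Phi_1^*\theta^L\cdot\Phi_2^*\theta^R$ to the sum of
their forms. The group $\Gamma_\mu$ preserves this structure, so $\wt M/\Gamma$
is quasi-Hamiltonian for every subgroup $\Gamma\subseteq\Gamma_\mu$. We put
$\xi_i=\mu_i/k$.

\subsection{Prequantization}\label{subsec:preq}
Let $\mathcal M$ be the space of pairs $(m,f)$, where $m\in M$ and $f$ is a path
in $G$ from $1$ to $\Phi(m)$, of a suitable Sobolev class. It is a Hamiltonian
$LG$-space with $2$-form $\omega+\varpi$, where $\varpi$ is a $G$-invariant
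primitive of $f(1)^*\eta$ on the path space \cite{AMM}. As in \cite{AMW1}, a
\emph{prequantization} of $M$ is a prequantum line bundle $L\to\mathcal M$. It
carries an action of the level $k$ central extension $\wh{LG}$, and in particular
of $G$. This notion agrees with the one in \cite{Me}; see \cite{Kr2}.

The space $\wt M$ is prequantizable. For a product of arbitrary classes with
$G^{2\gg}$, our standing assumption $\mu_i\in P_k$ is also necessary
\cite[Section 3.2]{Me}. The loop group space $\wt{\mathcal M}$ of $\wt M$ is
simply connected, so its line bundle $L$ is unique. The connection preserving
lifts $\hat\gamma$ of the elements $\gamma\in\Gamma_\mu$ form a central extension
\[ 1\to\U(1)\to\wh\Gamma_\mu\to\Gamma_\mu\to1 .\]
By Kostant's formula for the infinitesimal action, they commute with $\wh{LG}$.
The prequantizations of $\wt M/\Gamma$ are the splittings of this extension over
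$\Gamma$.

The path space is equivariantly contractible, so two invariant primitives of
$f(1)^*\eta$ differ by the differential of an invariant $1$-form. Changing the
connection by this $1$-form does not affect the actions of $G$ and
$\wh\Gamma_\mu$. We therefore take $\varpi$ to be the integral of $\eta$ along
the paths. This form is invariant under reparametrization and translation of
paths, and additive under concatenation.

Suppose $t=\exp\zeta\in T$ satisfies $t\cdot m=\gamma m$, and
$\Phi(m)=\exp\Xi$ with $\Xi\in\t$. Then $\gamma^{-1}t$ fixes the point
$(m,\exp(s\Xi))$ of $\wt{\mathcal M}$. Let $\wgt_t(m,\Xi)\in\U(1)$ be the weight
of $\hat\gamma^{-1}t$ on the fiber of $L$ there. We use three rules.
\begin{enumerate}
\item[(W1)] The weight of a connection preserving automorphism is constant along
paths of fixed points.
\item[(W2)] If $Y\in\t$ and $\exp(\R Y)$ fixes $m$, then
$\wgt_{t\exp Y}(m,\Xi)=\wgt_t(m,\Xi)\,\e(k\,\Xi\cdot Y)$.
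\item[(W3)] If $\nu\in Q^\vee$, then
$\wgt_t(m,\Xi+\nu)=\wgt_t(m,\Xi)\,\e(k\,\nu\cdot\zeta)$.
\end{enumerate}
Rule (W2) is Kostant's formula. Rule (W3) is the commutation relation between $T$
and $Q^\vee$ in $\wh{LG}$ \cite[Proposition 4.1]{AMW1}.

\subsection{Quantization and the fixed point formula}
Let $M$ be compact and prequantized at level $k$. Its quantization $\QQ(M)$ is an
element of the level $k$ fusion ring. By \cite[Theorem 4.3]{AMW1},
\begin{equation}\label{eq:QR}
\QQ(M\qu G)=\sum_{\lambda\in P_k}S_{0,\lambda}^2\,\QQ(M)(t_\lambda),
\end{equation}
and for $t=t_\lambda$,
\begin{equation}\label{eq:loc}
\QQ(M)(t)=\sum_{F\subseteq M^t}\chi_F(t)^{1/2}
\int_F\frac{\wh A(F)\exp(\hh c_1(\mathcal L_F))}{D_\R(\nu_F,t)} .
\end{equation}
The sum is over the components of the fixed point set. We need the following
properties of its terms.

\begin{enumerate}
\item[(F1)] The pullback $\omega_F$ of $\omega$ is symplectic and orients $F$.
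The factor $\chi_F(t)^{1/2}$ is a constant of modulus $1$. The class
$D_\R(\nu_F,t)$ is a characteristic class of the normal bundle with its
$t$-action, and its constant term has modulus $|\det_\R(1-t\mid\nu_F)|^{1/2}$.

\item[(F2)] The class $\hh c_1(\mathcal L_F)-\frac\kappa k[\omega_F]$ is the
restriction of a class in $H^2(M,\R)$. Indeed, $c_1(\mathcal L_F)$ comes from a
class of level $2\kappa$ in $H^3(\Phi,\R)$ \cite[Sections 3.2, 3.3]{Me}, and two
classes of equal level differ by a class from $H^2(M,\R)$.

\item[(F3)] The factor $\chi_F(t)^{1/2}$ is determined at any one point $m\in F$
by comparison with a symplectic cross-section through $m$
\cite[Sections 4.3, 4.4]{AMW1}. The rule is as follows. Choose $\Xi\in\t$ with
$\exp\Xi=\Phi(m)$ and a positive system $\RR_+'$ such that
$0\le\alpha\cdot\Xi\le1$ for $\alpha\in\RR'_+$. Let $\RR_\Xi$ consist of the
$\alpha\in\RR_+'$ with $\alpha\cdot\Xi=0$ and the negatives of those with
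$\alpha\cdot\Xi=1$. The tangent space to the cross-section,
\[ \{v\in T_mM\mid (\Phi^*\theta^R)(v)\in\g^{\Phi(m)}\}, \]
is symplectic. Give it a $t$-invariant complex structure $\mathsf J$ with
$\omega(\cdot,\mathsf J\cdot)$ a Euclidean metric, and let $n_z$ be the
multiplicity of the eigenvalue $z$ of $t$ on it. Then the constant term of
$\chi_F(t)^{1/2}/D_\R(\nu_F,t)$ is
\begin{equation}\label{eq:const}
\wgt_t(m,\Xi)\;
\frac{\prod_{\alpha\in\RR_\Xi}(1-t^{-\alpha})}
{\prod_{\alpha\in\RR'_+}(1-t^{-\alpha})}\;\prod_{z\ne1}(1-z^{-1})^{-n_z},
\end{equation}
where $\wgt_t(m,\Xi)$ is the weight of $t$ on the line bundle at
$(m,\exp(s\Xi))$.
\end{enumerate}
For $M=\wt M/\Gamma$, the last weight is that of $\hat\gamma^{-1}t$ at a preimage
of $m$, with $\hat\gamma$ given by the splitting. So the notation is consistent.

\section{The spaces $\wt M/\Gamma$}
For $\gamma=(c;d)$ and $\gamma'=(c';d')$ in $\Gamma_\mu$, the entries $c_i,c_i'$
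lie in $Z_k$. Define
\begin{equation}\label{eq:Omega}
\Omega(\gamma,\gamma')=\prod_{i=1}^r\delta(c_i,c_i')\;
\prod_{j=1}^{\gg}\frac{\langle d_{2j-1},d'_{2j}\rangle}
{\langle d_{2j},d'_{2j-1}\rangle}.
\end{equation}
If all entries of $\gamma$ and $\gamma'$ lie in $Z_k$, define also
\begin{equation}\label{eq:Delta}
\Delta(\gamma,\gamma')=\prod_{1\le i<j\le r}\delta(c_j,c_i')\;
\prod_{j=1}^{\gg}\delta(d_{2j},d'_{2j-1})\,\delta(d_{2j-1},d'_{2j}).
\end{equation}

\subsection{Prequantizability}\label{subsec:deform}
We deform the classes $\Co_i$ to the class of $t_*$. Put
$\xi_i(\tau)=\zeta_*+\tau(\xi_i-\zeta_*)$. On $X=[0,1]\times G^r\times G^{2\gg}$,
with points $(\tau,h,a)$, let $g_i=h_i\exp(\xi_i(\tau))h_i^{-1}$ and
\[
\omega_i=\tfrac k2\,\Ad_{\exp\xi_i(\tau)}h_i^*\theta^L\cdot h_i^*\theta^L
+k\,h_i^*\theta^L\cdot d\xi_i(\tau).
\]
This is a pullback of the form of the unfused double of \cite{AMM}, and
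$d\omega_i=-g_i^*\eta$. Use $\omega_i$ in place of the form of $\Co_i$ in the
fusion product, and form the space $\mathcal X$ of pairs (point of $X$, path) as
in Section \ref{subsec:preq}. It is simply connected and carries a closed
$2$-form.

The slice $\tau=1$ is a deformation retract of $\mathcal X$, and it maps to
$\wt{\mathcal M}$ compatibly with the forms. Hence the pullback of $L$ to this
slice extends uniquely to a prequantum line bundle on $\mathcal X$, again denoted
by $L$. No integrality condition on $\xi_i(\tau)$ is needed for $\tau<1$.

Let $E=\{p\in\uu^{r+2\gg}\mid p_1+\cdots+p_r=0\}$. Every $\gamma\in\Gamma_\mu$
has a logarithm $q\in E$. Define a map $R_q$ of $\mathcal X$ by
\[ h_i\mapsto h_i\exp(w_*^{1-i}Aq_i),\qquad a_j\mapsto a_j\exp q_{r+j}, \]
leaving $\tau$ and the path unchanged. The element $\exp(w_*^{1-i}Aq_i)$ lies in
$N^{c_i^{-1}}$. It fixes $\xi_i-\zeta_*$ and conjugates $\exp\xi_i(\tau)$ to
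$c_i\exp\xi_i(\tau)$. So $R_q$ preserves the $2$-form, and on the slice $\tau=1$
it covers $\gamma$. Let $\sigma$ be conjugation by $t_*$ on all the $h_i$, the
$a_j$ and the path. It preserves the form and covers the action of $t_*$. The
actions of $\hat\gamma$ and $t_*$ on $L$ thus determine connection preserving
lifts of $R_q$ and $\sigma$.

Define $\iota\colon E\to\mathcal X$ by
\[ \tau=0,\qquad h_i=\exp(w_*^{1-i}Ap_i),\qquad a_j=\exp p_{r+j}, \]
with the path $s\mapsto\exp(sr\zeta_*)$. This path is admissible because
$g_i=\exp(w_*^{1-i}p_i)\,t_*$, and therefore $\Phi=t_*^r$. We have
$\iota(p+q)=R_q\iota(p)$ and $\iota(w_*p)=\sigma\iota(p)$.

The $2$-form pulls back to a constant form $\omega_E$ on $E$. The $i$-th class
contributes $\frac k2(w_*-w_*^{-1})Ap_i\cdot Ap_i'=k(A-\hh)p_i\cdot p_i'$. The
fusion terms contribute $\frac k2\sum_{i<j\le r}(p_i\cdot p_j'-p_i'\cdot p_j)$.
Using $p_1+\cdots+p_r=0$, we find
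\begin{equation}\label{eq:omegaE}
\begin{split}
\omega_E(p,p')={}&k\sum_{i\le r}Ap_i\cdot p_i'+k\sum_{i<j\le r}p_i\cdot p_j'\\
&+k\sum_{j\le\gg}\big(p_{r+2j-1}\cdot p'_{r+2j}-p_{r+2j}\cdot p'_{r+2j-1}\big).
\end{split}
\end{equation}
Trivialize $\iota^*L$ so that its connection is $d-\pi i\,\omega_E(p,dp)$. The
lift of $R_q$ defined by $\hat\gamma$ is then
\begin{equation}\label{eq:lift}
(p,z)\mapsto\big(p+q,\ \varphi(\hat\gamma,q)\,\e(\hh\omega_E(q,p))\,z\big)
\end{equation}
for a constant $\varphi(\hat\gamma,q)\in\U(1)$. Composing two such maps gives
\begin{equation}\label{eq:varphi}
\varphi(\hat\gamma\hat\gamma',q+q')=\varphi(\hat\gamma,q)\,
\varphi(\hat\gamma',q')\,\e(\hh\omega_E(q,q')).
\end{equation}

\begin{proposition}\label{prop:preq}
The commutator of $\hat\gamma$ and $\hat\gamma'$ is $\Omega(\gamma,\gamma')$.
Hence $\wt M/\Gamma$ is prequantizable if and only if $\Omega=1$ on
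$\Gamma\times\Gamma$.
\end{proposition}

\begin{proof}
By \eqref{eq:varphi} the commutator is $\e(\omega_E(q,q'))$. The second sum in
\eqref{eq:omegaE} contributes an integer, by Lemma \ref{lem:delta}. The other two
give \eqref{eq:Omega}. A central extension of a finite abelian group by $\U(1)$
splits if and only if it is abelian.
\end{proof}

\subsection{Phase factors}
Let $\gamma\in\Gamma_\mu$ have all its entries in $Z_k$. Choose a lift
$\hat\gamma$ and a logarithm $q\in E$. Put
\[
u_i=\exp(-w_*^{1-i}Aq_i)\in U\cap N^{c_i},\qquad
a_j=\exp(-Aq_{r+j})\in U\cap N^{d_j},
\]
and $o_i=o(u_i)$, $b_i=b_{c_i}$, $x_i=\xi_i-o_i$. For $y\in\t^r$ with
$u_i\exp y_i\in\Co_i$ for all $i$, let
\[ m(y)=(u_1\exp y_1,\ldots,u_r\exp y_r;\,a_1,\ldots,a_{2\gg})\in\wt M .\]
Let $\lambda\in P_k^\gamma$. By \eqref{eq:fixG}, the fixed point set of
$\gamma^{-1}t_\lambda$ is
\begin{equation}\label{eq:fixed}
\prod_{i=1}^r(\Co_i\cap N^{c_i})\times\prod_{j=1}^{2\gg}N^{d_j},
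\end{equation}
so each of its components contains a point $m(y)$. For $m$ in this set, put
\[
\Theta(m)=\wgt_{t_\lambda}(m,\Xi)\;\e\big((\cox\zeta_\lambda-\rho)\cdot\Xi\big).
\]
By (W3), and because $\kappa\zeta_\lambda-\rho\in P$, this does not depend on the
choice of $\Xi$.

\begin{proposition}\label{prop:phase}
We have $ko_i\in P$, and
\begin{equation}\label{eq:Theta}
\Theta(m(y))=\varepsilon(\hat\gamma)\prod_{i=1}^r
\e\Big(\tfrac k2|b_i|^2-k|o_i|^2+(\mu_i+\lambda)\cdot o_i
+(\lambda-ko_i)\cdot y_i\Big),
\end{equation}
where $\varepsilon(\hat\gamma)\in\U(1)$ is independent of $y$, $\lambda$ and $q$.
Moreover, $\varepsilon(z\hat\gamma)=z^{-1}\varepsilon(\hat\gamma)$ for
$z\in\U(1)$, and
\begin{equation}\label{eq:cocyclehat}
\varepsilon(\hat\gamma\hat\gamma')=\varepsilon(\hat\gamma)\,
\varepsilon(\hat\gamma')\,\Delta(\gamma,\gamma').
\end{equation}
\end{proposition}

\begin{proof}
The $a_j$ commute, and $\prod_i(u_it_*)=t_*^r$. Hence
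$\Phi(m(y))=\exp\Xi(y)$, where
\[ \Xi(y)=r\zeta_*+\sum_{i=1}^r w_{c_1\cdots c_i}(y_i-\zeta_*). \]
Put
\[
C(y)=\wgt_{t_*}(m(y),\Xi(y))\,\prod_{i=1}^r\e\big(-k\,y_i\cdot(\zeta_*-o_i)\big).
\]

\emph{Step 1: $ko_i\in P$, and $C$ is constant.}
We vary one entry $y_i$, keep the others fixed, and drop the index $i$. By (W1),
$C$ is invariant under translation of $y$ by $\s^\perp$. Since
$w_z\zeta_*-\zeta_*\in P^\vee$ for all $z\in Z(G)$, rule (W3) gives
\begin{equation}\label{eq:Ctransl}
C(y+\nu)=C(y)\,\e(k\,\nu\cdot o),\qquad\nu\in Q^\vee .
\end{equation}
We claim that for $y\in\s$ and every orbit $I$,
\begin{equation}\label{eq:Crefl}
C(\bar s_Iy)=C(y)\,\e\big(k\,y\cdot(s_Io-o)\big).
\end{equation}
We may assume $\bar s_Iy\neq y$. Then $O=\Ad(K_I)y$ is a $2$-sphere with poles
$y$ and $\bar s_Iy$. Since $K_I$ commutes with $u$, we have $u\exp Y\in\Co$ for
all $Y\in O$. Use $u\exp Y$ as the $i$-th entry. The moment map becomes
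$n\exp(Y)n'$, with fixed $n,n'\in N(T)$ and $nn'=\exp\Xi(0)$. Attach the path
$\exp(s\,\Xi(0))$ followed by $n\exp(sY)n'$. This defines a map
$O\to\wt{\mathcal M}$ that intertwines $\Ad_{t_*}$ with $\gamma^{-1}t_*$.

Only one entry varies, so the fusion terms pull back to zero. As $\Ad_u$ is
trivial on the Lie algebra of $K_I$, the form of $\Co$ pulls back in the same way
as that of the class of $\exp y$ under $Y\mapsto\exp Y$. The form $\varpi$ pulls
back to the integral of $\eta$ along $\exp(sY)$. The sum of these two is the
Kirillov--Kostant--Souriau form with moment map $kY$, by the correspondence
between adjoint orbits and conjugacy classes \cite[Section 3]{AMM}.

Let $\zeta'$ be the orthogonal projection of $\zeta_*$ to $H_I$. Then $\Ad_{t_*}$
acts on $O$ as the rotation $\exp(\zeta_*-\zeta')\in K_I$. By Kostant's formula,
the ratio of the weights at the two poles is
$\e(k(\bar s_Iy-y)\cdot(\zeta_*-\zeta'))$. At the poles, the paths are homotopic
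within $T$ to $\exp(s\,\Xi(y))$ and $\exp(s\,\Xi(\bar s_Iy))$. By (W1),
\[ C(\bar s_Iy)/C(y)=\e\big(k(\bar s_Iy-y)\cdot(o-\zeta')\big). \]
This is \eqref{eq:Crefl}, because $(\bar s_I-1)(o-\zeta')=s_Io-o$.

The cases $I\ne I_0$ of \eqref{eq:Crefl} show that $C$ is $W_c$-invariant. The
case $I=I_0$ then shows that $k\,wx\cdot(s_{I_0}o-o)\in\Z$ for all $w\in W_c$.
The $W_c$-orbit of $s_{I_0}o-o$ generates $Q_c$, since $\WW_c$ is generated by
$s_{I_0}$ and the stabilizer of $o$. Hence $kx\in P$, and so
$ko=\mu-kx\in P$. (If $\s=0$, then $x=0$ and this is immediate.) Now
\eqref{eq:Ctransl} and Corollary \ref{cor:vertex}(a) show that $C$ is constant.

\emph{Step 2: the value of $C$.}
The points of $\mathcal X$ with $h_i=1$, $a_j=1$ and path
$\exp(s\sum_i\xi_i(\tau))$ are fixed by $\sigma$. At $\tau=1$ the weight of
$\sigma$ is $\e(\sum_i\mu_i\cdot\zeta_*)$, by (W2). At $\tau=0$ the point is
$\iota(0)$. So $\sigma$ acts on $\iota^*L$ by
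$(p,z)\mapsto(w_*p,\ \e(\sum_i\mu_i\cdot\zeta_*)z)$. The point $p=-Aq$ satisfies
$w_*p=p+q$. By \eqref{eq:lift}, the weight of $R_q^{-1}\sigma$ at $\iota(-Aq)$ is
\[
\varepsilon_0(\hat\gamma,q)\,\e\Big(\sum_i\mu_i\cdot\zeta_*\Big),\qquad
\text{where}\quad
\varepsilon_0(\hat\gamma,q)=\varphi(\hat\gamma,q)^{-1}\,\e(\hh\omega_E(q,Aq)).
\]
At this point $h_i$ equals $v_i=\exp(-w_*^{1-i}A^2q_i)$, and
$v_it_*v_i^{-1}=u_it_*$. Let $\psi_i$ be the corresponding isometry from
Proposition \ref{prop:vertex}(c). Keep $h_i$ and $a_j$ fixed and let $\tau$
increase to $1$. Then $g_i=u_i\exp y_i(\tau)$ with
$y_i(\tau)=\psi_i(\xi_i(\tau))$. Together with the paths $\exp(s\,\Xi(y(\tau)))$,
this is a curve of fixed points of $R_q^{-1}\sigma$. By (W1),
\[
C=\varepsilon_0(\hat\gamma,q)\prod_i
\e\big(k\,\xi_i\cdot\zeta_*-k\,\psi_i(\xi_i)\cdot(\zeta_*-o_i)\big).
\]
Drop the index again. We have $\psi(\xi)=b+\Ad_vx$ and $b\perp\s$, so
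\[
\xi\cdot\zeta_*-\psi(\xi)\cdot(\zeta_*-o)=o\cdot\zeta_*+x\cdot\psi^{-1}(o).
\]
From $|\zeta_*-o|=|\zeta_*-b|$ we get $2\,o\cdot\zeta_*=|o|^2+|b|^2$. From
$kx\in P\cap\s$ and Proposition \ref{prop:vertex}(c) we get
$kx\cdot\psi^{-1}(o)\equiv2(\mu-ko)\cdot o$ modulo $\Z$. Therefore
\begin{equation}\label{eq:Cvalue}
C=\varepsilon_0(\hat\gamma,q)\prod_i
\e\big(\tfrac k2|b_i|^2-\tfrac{3k}2|o_i|^2+2\mu_i\cdot o_i\big).
\end{equation}

\emph{Step 3: passing to $t_\lambda$.}
The vectors $\zeta_\lambda-\zeta_*$ and $\cox\zeta_\lambda-\rho$ are fixed by all
$w_{c_i}$ and $w_{d_j}$. Their inner products with $\Xi(y)$ thus equal those with
$\sum y_i$. Rule (W2) with $Y=\zeta_\lambda-\zeta_*$ gives
\begin{equation}\label{eq:ThetaC}
\Theta(m(y))=C\prod_i\e\big((\lambda-ko_i)\cdot y_i\big).
\end{equation}
With $\lambda_0$ as in Lemma \ref{lem:delta}, define
\begin{equation}\label{eq:epsdef}
\varepsilon(\hat\gamma,q)=\varepsilon_0(\hat\gamma,q)\prod_{i=1}^r
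\e\big(-\tfrac k2|Aq_i|^2+(\mu_i-\lambda_0)\cdot o_i\big).
\end{equation}
The element $\exp(-Aq_i)$ is conjugate to $u_i$ by a power of $t_*$. So $-Aq_i$
is conjugate to a point of $o_i+Q^\vee$. As $ko_i\in P$ and $Q^\vee$ is even,
$\e(\frac k2|Aq_i|^2)=\e(\frac k2|o_i|^2)$. By Corollary \ref{cor:vertex}(b),
\[
\prod_{i=1}^r\e\big((\lambda-\lambda_0)\cdot o_i\big)
=\chi^{\lambda-\lambda_0}\Big(\prod_{i=1}^r\exp(-Aq_i)\Big)=1 .
\]
With these two identities, \eqref{eq:Cvalue} and \eqref{eq:ThetaC} give
\eqref{eq:Theta}, with the constant $\varepsilon(\hat\gamma,q)$.

\emph{Step 4: the product rule.}
The form $\omega_E$ is $w_*$-invariant, so
$\omega_E(q,Aq')-\omega_E(q,q')=\omega_E(q',Aq)$. Together with
\eqref{eq:varphi}, this gives
\[
\varepsilon_0(\hat\gamma\hat\gamma',q+q')=\varepsilon_0(\hat\gamma,q)\,
\varepsilon_0(\hat\gamma',q')\,\e(\omega_E(q',Aq)).
\]
By \eqref{eq:omegaE}, the last factor is
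$\Delta(\gamma,\gamma')\prod_i\e(k\,Aq_i\cdot Aq_i')$. The factors
$\e((\mu_i-\lambda_0)\cdot o_i)$ in \eqref{eq:epsdef} are multiplicative in $q$,
by Corollary \ref{cor:vertex}(b). Hence
\[
\varepsilon(\hat\gamma\hat\gamma',q+q')=\varepsilon(\hat\gamma,q)\,
\varepsilon(\hat\gamma',q')\,\Delta(\gamma,\gamma').
\]
To prove independence of $q$, it now suffices to show that $\varepsilon(1,q)=1$
for every logarithm $q$ of the identity. In this case $b_i=0$, and the elements
$u_i=\exp o_i$ and $a_j$ are central. Take $y_i=x_i$. Then $m(y)$ is fixed by
$T$, and (W2) gives $\Theta(m(y))=\e(\lambda\cdot\sum\xi_i)$. The right side of
\eqref{eq:Theta} is $\varepsilon(1,q)\,\e(\lambda\cdot\sum\xi_i)$, so
$\varepsilon(1,q)=1$. The behavior under scalars is clear from the definition.
\end{proof}

\subsection{Computation of the fixed point contributions}
Let $M=\wt M/\Gamma$ be prequantized, with splitting $\gamma\mapsto\hat\gamma$,
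and let $t=t_\lambda$. The preimage of $M^t$ in $\wt M$ is the disjoint union of
the sets \eqref{eq:fixed}, taken over all $\gamma\in\Gamma$ with
$\lambda\in P_k^\gamma$. So \eqref{eq:loc} equals $1/\#\Gamma$ times the sum of
the integrals of the pulled back integrands over the components $\wt F$ of these
sets.

Fix such a component $\wt F$ and a point $m=(g;a)\in\wt F$. Write
$\s_i=\s_{c_i}$. In right trivialization,
\[
T_m\wt M=\bigoplus_i(\g^{g_i})^\perp\oplus\g^{2\gg},\qquad
T_m\wt F=\bigoplus_i\s_i^\perp\oplus\t^{2\gg},
\]
and $\gamma^{-1}t$ acts by $\Ad_t$ on each summand. By Corollary
\ref{cor:vertex}(a), $\wt F$ is a translate of a torus. Consider the map
\[
T^{r+2\gg}\to\wt F,\qquad (h,h')\mapsto(h_ig_ih_i^{-1};\,h_j'a_j).
\]
It is a surjective affine map of tori, so it is injective on real cohomology. It
pulls the normal bundle back to a trivial bundle with constant action. As a map
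to $\wt M$, it extends over the $2$-connected space $G^{r+2\gg}$. By (F1) and
(F2), the contribution of $\wt F$ is therefore the product of \eqref{eq:const}
with the volume computed in the next lemma.

\begin{lemma}\label{lem:volume}
We have
\[
\int_{\wt F}\exp\big(\tfrac\kappa k\,\omega\big)
=\mathsf v_1^{2\gg+r}\prod_{i=1}^r\mathsf v_{c_i}^{-1}\,\mathsf d_{c_i}^{-1/2}.
\]
\end{lemma}

\begin{proof}
Since $\on{vol}(T)=\on{vol}(\exp\s^\perp)\on{vol}(\s/Q_c)$, it suffices to show
that the determinant of $\omega/k$ on $T_m\wt F$, in an orthonormal basis, is
$\prod\mathsf d_{c_i}^{-1}$.

Split $T_m\wt F$ into the block $\bigoplus\s_i^\perp$ and $\gg$ blocks
$\t\oplus\t$. For each block, the moment map takes its value in $T$. When two
such blocks are fused, the moment map condition shows that the fused form is the
pullback of the direct sum under the unipotent map
\[
(v_1,v_2)\mapsto(v_1-\hh v_Y,\ v_2),\qquad Y=(\Phi_2^*\theta^R)(v_2)\in\t .
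\]
So the determinants of the blocks multiply. Each block $\t\oplus\t$ has
determinant $1$, by the computation in \cite[Section 4.5]{Me}.

For the remaining block, decompose $\t^\C$ into joint eigenlines of the
$w_{c_i}$. For one line, let $z_1,\ldots,z_n$ be the eigenvalues other than $1$,
so that $z_1\cdots z_n=1$. After rescaling the coordinates by phases, the matrix
of the form has diagonal entries $\hh\frac{1+z_i}{1-z_i}$, entries $\hh$ on one
side of the diagonal, and entries $-\hh$ on the other. If a number $s$ is added
to all entries, the determinant is an affine function of $s$, and the matrix is
triangular for $s=\pm\hh$. Hence the determinant is
\[
\hh\prod_i\frac1{1-z_i}+\hh\prod_i\frac{z_i}{1-z_i}=\prod_i\frac1{1-z_i}.
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:const}
The number \eqref{eq:const} equals
\[
\Theta(m)\,|J(t)|^{-2\gg-r}\prod_{i=1}^r
\big|\det(1-\Ad_t\mid\g^{g_i}/\s_i)\big|^{1/2}\;\e\big(-\hh D(t,g_i)\big).
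\]
\end{lemma}

\begin{proof}
The moduli agree by (F1), since $\g^{g_i}\cap\t=\s_i$. Let $V_z\subseteq\g^\C$ be
the $z$-eigenspace of $\Ad_t$. On the $z$-eigenspace of the complexified tangent
space to the cross-section, the Hermitian form $-i\omega(v,\bar v')$ has
signature $n_z-n_{\bar z}$. Proposition \ref{prop:signature}, applied to $V_z$,
gives
\[
n_z-n_{\bar z}=2\sum_i\tr_{V_z}\beta(\Ad_{g_i})-2\tr_{V_z}\beta(\Ad_{\Phi(m)}).
\]
Multiplying by $\hh\beta(z)$ and summing over $z$, we get
\[ \sum_zn_z\beta(z)=\sum_iD(t,g_i)-D(t,\Phi(m)). \]
By the definition of $\RR_\Xi$,
\[
D(t,\Phi(m))+\sum_{\alpha\in\RR_\Xi}\beta(t^\alpha)
=\sum_{\alpha\in\RR_+'}\beta(t^\alpha)(1-2\,\alpha\cdot\Xi).
\]
By \eqref{eq:beta}, the phase of \eqref{eq:const} is therefore
\[
\wgt_t(m,\Xi)\;\e\Big(-\hh\sum_{\alpha\in\RR}\beta(t^\alpha)\,\alpha\cdot\Xi
-\hh\sum_iD(t,g_i)\Big).
\]
Now use \eqref{eq:betasum}.
\end{proof}

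\begin{proposition}\label{prop:contrib}
The contributions of the components of \eqref{eq:fixed} add up to
\[
\varepsilon(\hat\gamma)\;S_{0,\lambda}^{-2\gg-r}\prod_{i=1}^r
\ol{S^{c_i}_{\mu_i,\lambda}} .
\]
\end{proposition}

\begin{proof}
By Corollary \ref{cor:vertex}(a), the components are represented by the points
$m(y)$ with $y_i\in(W_{c_i}x_i+Q_{c_i})/Q_{c_i}$. By Proposition
\ref{prop:phase} and the two lemmas, the sum is
$\varepsilon(\hat\gamma)S_{0,\lambda}^{-2\gg-r}$ times a product over $i$.
With the index omitted, the factors of this product are
\[
\e\big(\tfrac k2|b|^2-k|o|^2+(\mu+\lambda)\cdot o\big)\;
\mathsf v_c^{-1}\mathsf d_c^{-1/2}\sum_{y\in(W_cx+Q_c)/Q_c}\II(y),
\]
where, for $y\in\s$ and $g=u\exp y$,
\begin{equation}\label{eq:I}
\II(y)=\big|\det(1-\Ad_t\mid\g^g/\s)\big|^{1/2}\;
\e\big((\lambda-ko)\cdot y-\hh D(t,g)\big).
\end{equation}
By Proposition \ref{prop:sum}, the sum over $y$ is
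$\mathsf v_c\,\mathsf d_c^{1/2}\,\ol{K^o_{\mu,\lambda}}$. So the factor is
$\ol{S^c_{\mu,\lambda}}$.
\end{proof}

\section{Moduli spaces for nonsimply connected groups}
\subsection{The Fuchs--Schweigert formulas}
We can now state the main result.

\begin{theorem}\label{th:main}
Let $G$ be compact, simple and simply connected. Let $\gg,r\ge0$, $k\ge1$, and
$\mu_1,\ldots,\mu_r\in P_k$. Let $\Gamma$ be any subgroup of $\Gamma_\mu$, and
put $M=\wt M/\Gamma$ and $\Gamma_k=\Gamma\cap Z_k^{r+2\gg}$.
\begin{enumerate}
\item[(a)] $M$ is prequantizable at level $k$ if and only if the form $\Omega$ of
\eqref{eq:Omega} is trivial on $\Gamma$.
\item[(b)] Each prequantization determines a function
$\varepsilon\colon\Gamma_k\to\U(1)$ with
\begin{equation}\label{eq:cocycle}
\varepsilon(\gamma\gamma')=\varepsilon(\gamma)\,\varepsilon(\gamma')\,
\Delta(\gamma,\gamma'),
\end{equation}
where $\Delta$ is the sign \eqref{eq:Delta}. If $M$ is prequantizable, every
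solution of \eqref{eq:cocycle} comes from exactly $[\Gamma:\Gamma_k]$
prequantizations.
\item[(c)] For such a prequantization, with $S^c$ as in \eqref{eq:Sc},
\[
\QQ(M)(t_\lambda)=\frac{S_{0,\lambda}^{-2\gg-r}}{\#\Gamma}
\sum_{\gamma\in\Gamma:\ \lambda\in P_k^\gamma}\varepsilon(\gamma)
\prod_{i=1}^r\ol{S^{c_i}_{\mu_i,\lambda}}
\]
for all $\lambda\in P_k$, and
\[
\QQ(M\qu G)=\frac1{\#\Gamma}\sum_{\gamma\in\Gamma_k}\varepsilon(\gamma)
\sum_{\lambda\in P_k^\gamma}S_{0,\lambda}^{2-2\gg-r}
\prod_{i=1}^r\ol{S^{c_i}_{\mu_i,\lambda}} .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Proposition \ref{prop:preq}. Given a splitting, put
$\varepsilon(\gamma)=\varepsilon(\hat\gamma)$. Then \eqref{eq:cocycle} follows
from \eqref{eq:cocyclehat}. The splittings form a torsor under
$\on{Hom}(\Gamma,\U(1))$, and the solutions of \eqref{eq:cocycle} form a torsor
under $\on{Hom}(\Gamma_k,\U(1))$. Changing the splitting by a character divides
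$\varepsilon$ by its restriction, and every character of $\Gamma_k$ extends to
$\Gamma$. This proves (b). Part (c) follows from Proposition \ref{prop:contrib}
and \eqref{eq:QR}.
\end{proof}

Let $G'=G/Z$, and prescribe conjugacy classes in $G'$ at the boundary circles.
Choose classes $\Co_i\subseteq G$ over them, and let $Z_i\subseteq Z$ be the
stabilizer of $\Co_i$. A flat $G'$-bundle with these holonomies lifts to a point
of $\wt M$ with $\Phi\in Z$, and the value of $\Phi$ is well defined modulo
$Z_1\cdots Z_r$. Two lifts with the same value differ by an element of
\[ \Gamma_Z=\Gamma_\mu\cap Z^{r+2\gg}. \]
So the moduli space is a disjoint union of pieces indexed by
$z\in Z/Z_1\cdots Z_r$. After replacing $\Co_1$ by $z^{-1}\Co_1$, the piece
indexed by $z$ is $(\wt M/\Gamma_Z)\qu G$. (If $r=0$, first add a boundary circle
with trivial holonomy.) Theorem \ref{th:main} thus covers all components. For
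cyclic $Z$ the prequantization condition takes a simple form.

\begin{corollary}\label{cor:cyclic}
Suppose $Z$ is cyclic. Call $\mu_i$ \emph{odd} if it is fixed by some $c\in Z$
with $\delta(c,c)=-1$. Then $\wt M/\Gamma_Z$ is prequantizable if and only if
\begin{enumerate}
\item[(i)] $\gg=0$, or $k$ times the basic inner product is integral on
$\exp_T^{-1}(Z)$; and
\item[(ii)] at most two of the $\mu_i$ are odd.
\end{enumerate}
If $\delta=1$ on $Z\cap Z_k$, the phase factors $\varepsilon$ are characters.
\end{corollary}

\begin{proof}
Condition (i) says that the second product in \eqref{eq:Omega} is trivial. On the
cyclic group $Z\cap Z_k$ we have $\delta(c,c')=(-1)^{p(c)p(c')}$ for a
homomorphism $p$ to $\Z/2$, and $\sum_ip(c_i)=0$ on $\Gamma_Z$. So the first
product is trivial if at most two weights are odd. Three odd weights are all
fixed by a generator $c$ of the Sylow $2$-subgroup of $Z\cap Z_k$. The elements
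with entries $(c,c^{-1},1)$ and $(1,c,c^{-1})$ in these three places, and $1$
elsewhere, have $\Omega=-1$. The last assertion holds because then $\Delta=1$.
\end{proof}

\begin{remark}
For $r\le1$, the solutions of \eqref{eq:cocycle} are the products of
$\prod_j\delta(d_{2j-1},d_{2j})$ with characters. This recovers the main theorem
of \cite{Me}. For $\on{SO}(3)$ and even $k$, we have $\delta(c,c)=(-1)^{k/2}$,
and Corollary \ref{cor:cyclic} recovers the conditions found in \cite{KM}.
\end{remark}

The form $\Omega$ is alternating, so it is trivial on every cyclic subgroup. This
isolates the individual terms of \eqref{eq:FS}, even when $\wt M/\Gamma_Z$ is not
prequantizable.

\begin{corollary}
Let $\gamma\in\Gamma_\mu$, and let $\Gamma$ be the group it generates. Fix a
prequantization of $M=\wt M/\Gamma$. For $\phi\in\on{Hom}(\Gamma,\U(1))$, let
$\QQ_\phi$ be the quantization of $M\qu G$ when the splitting is multiplied by
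$\phi$. Then
\[
\sum_\phi\phi(\gamma)\,\QQ_\phi=\varepsilon(\gamma)\sum_{\lambda\in P_k^\gamma}
S_{0,\lambda}^{2-2\gg-r}\prod_{i=1}^r\ol{S^{c_i}_{\mu_i,\lambda}},
\]
where the right side is read as $0$ if $P_k^\gamma$ is empty.
\end{corollary}

\begin{proof}
Apply the orthogonality of characters to Theorem \ref{th:main}(c).
\end{proof}

This is the index version of the trace formula conjectured in \cite{FS}.

\subsection{Semisimple groups}\label{subsec:semisimple}
Let $G$ be a product of compact, simple, simply connected groups, each with its
own positive level. Define $P_k$, $Z_k$, $\Gamma_\mu$, $\Omega$, $\Delta$ and
$S^c$ as the products of the corresponding objects for the factors. The subgroups
$Z\subseteq Z(G)$ and $\Gamma\subseteq\Gamma_\mu$ need not be products, so $G/Z$
is an arbitrary compact connected semisimple group.

\begin{theorem}\label{th:semisimple}
Theorem \ref{th:main} holds for such $G$ and every subgroup
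$\Gamma\subseteq\Gamma_\mu$.
\end{theorem}

\begin{proof}
Formulas \eqref{eq:QR} and \eqref{eq:loc} are proved in \cite{AMW1} in this
generality. The space $\wt M$ and its line bundle are products, and every lift
$\hat\gamma$ is a tensor product of lifts for the factors. So commutators
multiply, which gives (a). Define $\varepsilon(\hat\gamma)$ as the product of the
values on the factors. This is well defined by the rule for scalars in
Proposition \ref{prop:phase}, and it satisfies \eqref{eq:cocyclehat}. The
components $\wt F$, their volumes and the numbers \eqref{eq:const} are also
products. The computation in Proposition \ref{prop:contrib} involves only a single
lift $\hat\gamma$, so it applies factor by factor. Parts (b) and (c) follow as
before.
\end{proof}

\subsection{The case $G'=\on{PU}(n)$}
Let $G=\SU(n)$ with $n$ arbitrary, and $Z=Z(G)$. The group $Z_k$ has order
$N_0=\gcd(n,k)$. For a generator $c$, Lemma \ref{lem:delta} gives
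$\delta(c,c)=(-1)^{kn(n-1)/N_0^2}$. So $\delta$ is nontrivial exactly when $n$
and $k$ are even and have the same $2$-adic valuation. Condition (i) of Corollary
\ref{cor:cyclic} says that $\gg=0$ or $n$ divides $k$.

Let $c\in Z_k$ have order $N$. A weight $\mu$ is fixed by $c$ if and only if its
affine Dynkin labels have period $n/N$. One period defines a weight $\breve\mu$
of $\SU(n/N)$ at level $k/N$.

\begin{proposition}
Let $\breve S$ be the $S$-matrix of $\SU(n/N)$ at level $k/N$, with
$\breve S=1$ if $N=n$. Then
\[
S^c_{\mu,\lambda}=\e\Big(-\frac{kn(N^2-1)}{8N^2}\Big)\,
\breve S_{\breve\mu,\breve\lambda}.
\]
\end{proposition}

\begin{proof}
The center permutes the vertices of $\Alc^c$ transitively, so we may choose $u$
with $o=b$. The prefactor in \eqref{eq:Sc} is then $\e(-\frac{3k}2|b|^2)$. The
coordinates of $b$ are $\frac{N+1-2j}{2N}$ for $1\le j\le N$, each repeated $n/N$
times. Thus $|b|^2=\frac{n(N^2-1)}{12N^2}$. The space $\s$ consists of the
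vectors $(x,\ldots,x)$ with $x\in\R^{n/N}$ of coordinate sum zero. The map
$b+(x,\ldots,x)\mapsto Nx$ takes $\Alc^c$ to the alcove of $\SU(n/N)$, takes
$\zeta_\mu$ to $\zeta_{\breve\mu}$, and multiplies the inner product by $N$.
Hence $K^b=\breve S$.
\end{proof}

\begin{example}
Let $n=p$ be an odd prime dividing $k$. The only weight with nontrivial
stabilizer is $\lambda_*=\frac kp\rho$, and $S^c_{\lambda_*,\lambda_*}=1$ for
$c\ne1$. We have $t_{\lambda_*}=t_*$ and
$\mathsf x:=S_{0,\lambda_*}^{-1}=(\frac kp+1)^{(p-1)/2}$
\cite[Section 5.2]{Me}. Suppose $\mu_i=\lambda_*$ exactly for $i\le s$, where
$s\ge1$. Put $\epsilon=\chi_{\lambda_*}(t_*)$ and
\[
B=\big(\epsilon+(p-1)\mathsf x\big)^s+(p-1)(\epsilon-\mathsf x)^s .
\]
For $\Gamma=\Gamma_Z$ and the prequantization with trivial phase factors,
\[
\QQ(M\qu G)=\frac{1}{p^{2\gg+s-1}}\Big(\QQ(\wt M\qu G)+\mathsf x^{2\gg-2}
\big(p^{2\gg-1}B-\epsilon^s\big)\prod_{i>s}\chi_{\mu_i}(t_*)\Big).
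\]
For instance, let $p=k=3$ and $\gg=0$, so that $\mathsf x=2$ and $\epsilon=-1$.
For $r=s=2,3,4$ the Verlinde numbers of $\SU(3)$ are $1,2,7$, and the formula
gives $1,0,1$.
\end{example}

\appendix
\section{A signature formula}
Let $V$ be a Hermitian vector space, and let
$g_1,\ldots,g_r,a_1,\ldots,a_{2\gg}\in\U(V)$. Define $\Phi\in\U(V)$ as in
\eqref{eq:space}, and put
\[ \mathcal E=\bigoplus_i(1-g_i)V\oplus V^{2\gg}. \]
In right trivialization, the form $-\frac ik\omega(v,\bar v')$, the form
$\Phi^*\theta^R$ and the generating vector fields on $\wt M$ are universal
expressions in the adjoint operators. Substituting the given operators, we obtain
a Hermitian form $H$ on $\mathcal E$ and linear maps
$\phi\colon\mathcal E\to V$ and $\mathsf a\colon V\to\mathcal E$. They satisfy
\begin{equation}\label{eq:axioms}
\phi\,\mathsf a=1-\Phi,\qquad
H(\mathsf av,w)=-\tfrac i2\big((1+\Phi)v,\ \phi w\big)_V,\qquad
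\ker H\cap\ker\phi=0 .
\end{equation}
Indeed, these are the quasi-Hamiltonian axioms for the group $\U(V\oplus\C)$,
restricted to the summand $\on{Hom}(\C,V)$ of its complexified Lie algebra.

The next result is a linear algebra form of the classical signature formula for
unitary local systems on a surface with boundary; compare \cite{APS}.

\begin{proposition}\label{prop:signature}
The form $H$ is nondegenerate on $\mathcal E_0=\phi^{-1}(V^\Phi)$, and its
signature there is $2\sum_i\tr\beta(g_i)-2\tr\beta(\Phi)$.
\end{proposition}

\begin{proof}
Let $V_1=(1-\Phi)V$. By \eqref{eq:axioms},
$\mathcal E=\mathcal E_0\oplus\mathsf a(V_1)$, and the sum is $H$-orthogonal. If
$w\in\mathcal E_0$ is orthogonal to $\mathcal E_0$, then $w\in\ker H$. Pairing
with $\mathsf a\phi w$ gives $\phi w=0$, and so $w=0$. This proves nondegeneracy.
Put
\[
\mathsf s=\on{sign}(H|_{\mathcal E_0})+2\tr\beta(\Phi)-2\sum_i\tr\beta(g_i).
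\]
This is an integer, since $\det\Phi=\prod\det g_i$. We claim that it is
continuous under deformations that preserve the ranks of the $1-g_i$.

Locally, write $\Phi=\e(B)$ with $B$ self-adjoint, depending continuously on the
data, and with spectrum in $(-1,1)$. Identify $\mathsf a(V_1)$ with $V_1$ by
$\phi$. By \eqref{eq:axioms}, $H$ is given there by the operator
$\hh\cot\pi B$. The function $f(x)=\frac1{2\pi x}-\hh\cot\pi x$ is continuous on
$(-1,1)$, with $f(0)=0$. So the form
\[ H(w,w')+\big(f(B)\phi w,\ \phi w'\big)_V \]
varies continuously. It is the direct sum of $H|_{\mathcal E_0}$ and
$(2\pi B)^{-1}|_{V_1}$, so it is nondegenerate. Its signature
$\on{sign}(H|_{\mathcal E_0})+\on{sign}B$ is thus locally constant. The claim
follows, because $2\tr\beta(\Phi)=\on{sign}B-2\tr B$.

We may now assume that all $a_j=1$, and that the $g_i$ are diagonal with entries
$1$ or $\e(\epsilon)$ for a small $\epsilon>0$. This reduces us to $V=\C$. The
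summand $V^{2\gg}$ splits off and is hyperbolic. Let $n$ be the number of
$g_i\ne1$. If $n=0$, then $\mathsf s=0$. Otherwise, $H$ is
$\hh\cot(\pi\epsilon)$ times the identity plus a bounded matrix on the remaining
summand $\C^n$, so it is positive definite there. As $\mathcal E_0$ meets $\C^n$
in a hyperplane,
\[ \mathsf s=(n-1)+(1-2n\epsilon)-n(1-2\epsilon)=0 .\qedhere\]
\end{proof}

\section{The sum over the orbit Weyl group}
Fix $c\in Z(G)$ and $u\in U\cap N^c$, and keep the notation of Section
\ref{subsec:refl}. Interiors are taken in $\t^c$. Let $\on{len}$ be the length
function of $W_c$ for the generators $\bar s_I$, $I\neq I_0$.

\begin{lemma}\label{lem:real}
$D(\exp\zeta,u)=0$ for all $\zeta\in\t^c$.
\end{lemma}

\begin{proof}
The space $i\t$ and the vectors $e_j,\bar e_j$ with $1\le j\le l$ generate a
split real form $\g_\R$ of $\g^\C$. It meets each root space in a real line.
Multiplying all of $e_0,\ldots,e_l$ by $z\in\U(1)$ multiplies the real line for
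$\alpha_0$ by $z^{1-h}$. For a suitable $z$ we thus have
$e_0,\bar e_0\in\g_\R$. Since $\Ad_u$ permutes $e_0,\ldots,e_l$, it then
preserves $\g_\R$. So it acts by a real matrix on each eigenspace of
$\Ad_{\exp\zeta}$. By \eqref{eq:beta}, $\beta(\Ad_u)$ has trace zero there.
\end{proof}

\begin{lemma}\label{lem:D}
Let $\zeta$ and $o+x$ lie in $\on{int}\Alc^c$, and let $w\in W_c$. Then
\[
D(\exp\zeta,\,u\exp wx)=2(\cox\zeta-\rho)\cdot wx
-2\,w(\rho-\cox o)\cdot(\zeta-o)+\hh\mathsf n_c-\on{len}(w).
\]
\end{lemma}

\begin{proof}
If $\s=0$, this is Lemma \ref{lem:real}. Assume $\s\neq0$, and put $t=\exp\zeta$
and $g=u\exp wx$. Both elements are regular, and their centralizers are maximal
tori containing $\exp\s$. So the derivative of $\beta(\Ad_g)$ or of
$\beta(\Ad_t)$ in a direction $Y\in\s$ is $-\ad_Y/2\pi i$. By \eqref{eq:betasum},
the derivative of $D$ in its second argument is $2(\cox\zeta-\rho)\cdot Y$. The
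element $g$ is conjugate to $\exp(o+x)$ by an element acting on $\s$ as $w^{-1}$.
So the derivative in the first argument is $2\,w(\cox(o+x)-\rho)\cdot Y$. This
proves the formula with some constant $d(w)$ in place of
$\hh\mathsf n_c-\on{len}(w)$.

Let $\nn_w\subseteq(\g^u)^\C$ be the sum of the positive eigenspaces of
$\ad_{wx}/2\pi i$. For any $\zeta\in\t^c$, Lemma \ref{lem:real} gives
\[
D_w(\zeta):=\lim_{\epsilon\downarrow0}D(\exp\zeta,\,u\exp\epsilon wx)
=\tr_{\nn_w}\beta(\Ad_{\exp\zeta}).
\]
On $\on{int}\Alc^c$ this equals $d(w)-2\,w(\rho-\cox o)\cdot(\zeta-o)$. For the
longest element $w_0$ we have $\nn_{w_0}=\ol{\nn_1}$. Hence $D_{w_0}=-D_1$, and
$d(w_0)=-d(1)$.

Let $I\ne I_0$ and suppose $\on{len}(\bar s_Iw)>\on{len}(w)$, that is,
$\alpha_I\cdot wx>0$. Conjugation by $\dot s_I$ gives
$D_{\bar s_Iw}(\zeta)=D_w(s_I\zeta)$. Let $\zeta\in\on{int}\Alc^c$ tend to a
generic point $\zeta'$ of the facet in $H_I$. Then
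\[ d(w)-d(\bar s_Iw)=\lim\big(D_w(\zeta)-D_w(s_I\zeta)\big). \]
Only the part of $\nn_w$ fixed by $\exp\zeta'$ contributes to this limit. The
compact Lie algebra $\g^u\cap\g^{\exp\zeta'}$ has $\s$ as a Cartan subalgebra,
because an element of it that centralizes $\s$ is fixed by $t_*$. Its roots are
proportional to $\alpha_I$, as $\zeta'$ is generic. So it has just two root
spaces, $\C e_I$ and $\C\bar e_I$, and the first lies in $\nn_w$. On that line,
$\beta(\Ad_{\exp\zeta})$ tends to $\hh$ and $\beta(\Ad_{\exp s_I\zeta})$ tends to
$-\hh$. The limit is therefore $1$, and $d(w)=d(1)-\on{len}(w)$. Taking $w=w_0$
gives $d(1)=\hh\mathsf n_c$.
\end{proof}

\begin{proposition}\label{prop:sum}
Let $\mu,\lambda\in P_k$ be fixed by $c$, and suppose $ko\in P$. Put
$t=t_\lambda$ and $x=\mu/k-o$. Then the function \eqref{eq:I} is $Q_c$-periodic,
and
\[
\sum_{y\in(W_cx+Q_c)/Q_c}\II(y)
=\mathsf v_c\,\mathsf d_c^{1/2}\,\ol{K^o_{\mu,\lambda}} .
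\]
\end{proposition}

\begin{proof}
Periodicity follows from (iv) in Section \ref{subsec:refl} and
$\lambda-ko\in P\cap\s$.

Suppose $o+x'\in\on{int}\Alc^c$. Conjugating $u\exp wx'$ to $\exp(o+x')$ takes
$t$ into $N^{c^{-1}}$, by \eqref{eq:fixG}. So the determinant in $\II(wx')$ is
$\mathsf d_c$. Since
$\lambda-ko-(\cox\zeta_\lambda-\rho)=k(\zeta_\lambda-o)$, Lemma \ref{lem:D} gives
\[
\II(wx')=\mathsf d_c^{1/2}\,i^{-\mathsf n_c}\det(w)\;
\e\big(w(kx'+\rho-\cox o)\cdot(\zeta_\lambda-o)\big).
\]
As $x'\to x$, the vector $kx'+\rho-\cox o$ tends to $\kappa(\zeta_\mu-o)$. So
$\sum_{w\in W_c}\II(wx')$ tends to the right side of the asserted formula.

It remains to compare this limit with the left side. They can differ term by term
when $\mu/k$ lies on the boundary of the alcove. Fix $y\in W_cx+Q_c$ and put
$g=u\exp y$. Modulo $Q_c$, exactly one of the points $wx'$ approaches $y$ from
each chamber of the arrangement of mirrors through $o+y$. For $Y\in\s$ and small
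$\epsilon>0$, the centralizer of $g\exp\epsilon Y$ in $\g$ is the centralizer of
$Y$ in $\g^g$. So these chambers are the components of the set of $Y\in\s$ that
are regular in $\g^g$.

For such $Y$, let $\nn_Y\subseteq(\g^g)^\C$ be the sum of the positive
eigenspaces of $\ad_Y/2\pi i$. As $\epsilon\downarrow0$, the number
$D(t,g\exp\epsilon Y)$ tends to $D(t,g)+\tr_{\nn_Y}\beta(\Ad_t)$. By
\eqref{eq:beta},
\[
\lim_{\epsilon\downarrow0}\II(y+\epsilon Y)
=\frac{\II(y)}{\det(1-\Ad_t^{-1}\mid\nn_Y)} .
\]
It therefore suffices to show that
\begin{equation}\label{eq:lefschetz}
\sum_{\text{chambers}}\frac1{\det(1-\Ad_t^{-1}\mid\nn_Y)}=1 .
\end{equation}
The automorphism $\Ad_t$ acts on the flag variety of $(\g^g)^\C$. If it preserves
a Borel subalgebra, it fixes the corresponding sum of positive coroots, which is
then a regular element of $\g^g$ lying in $\g^g\cap\t=\s$. So the fixed points
are the Borel subalgebras with nilradical $\nn_Y$, one for each chamber. The
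tangent space at such a point is $\ol{\nn_Y}$. Thus \eqref{eq:lefschetz} is the
holomorphic Lefschetz formula \cite{AB} for the structure sheaf of the flag
variety, whose only cohomology is the constants.
\end{proof}

\end{document}
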